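# On the Topology of Inference and Learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a regular statistical model with $d$ parameters, the excess log loss after $T$ observations falls off as $d/2T$. We show that, as a lower bound, this Cramér–Rao law is topological. For every set $\mathcal M$ of probability distributions, the minimax excess loss $R_T$ obeys $\liminf 2TR_T\ge\dim\mathcal M$, where $\dim$ is the covering dimension. No smoothness, Fisher metric, parametrization or Gaussian approximation is assumed. The result follows from an explicit inequality at each finite $T$. Its first two orders in $1/T$ are optimal, and are attained by a Gaussian mean confined to a box. The proof uses a fixed point theorem to construct a prior whose Bayesian flow cannot learn faster. We apply the bound to hidden variables, Ising chains and neural networks.

## 1 Introduction

Any account of learning has to say what one more observation is worth. For a model with $d$ parameters the usual answer is $d/2T$ nats, where $T$ counts the observations already made. Berman, Heckman and Klinger [1] reach this law by treating Bayes' rule as a flow in $T$. They expand the Kullback–Leibler (KL) divergence to second order and take the posterior to be Gaussian. Their flow is then solved by the Cramér–Rao covariance $\overline C=\mathcal I^{-1}/T$, with $\mathcal I$ the Fisher metric, so that the mean divergence is $\frac12\mathcal I_{ij}\overline C^{ij}=d/2T$. They compare this law to a unitarity bound, and suggest that hidden variables can break it.

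The Fisher metric has cancelled from the last formula, and one may ask whether it was needed. We show that for the lower bound it was not. Let $R_T(\mathcal M)$ be the smallest worst-case KL loss that a learner can achieve on a set of distributions $\mathcal M$ from $T$ independent samples. Give $\mathcal M$ the total variation topology. We prove, with no assumption on $\mathcal M$, that

$$\liminf_{T\to\infty}\,2T\,R_T(\mathcal M)\ \ge\ \dim\mathcal M .\tag{1.1}$$

Behind (1.1) is a sharper statement. Suppose that $\mathcal M$ is a continuous image of a $d$-cube whose opposite faces have disjoint images. Let $\Delta_j$ be the number of standard deviations by which a statistic of $T+1$ samples can separate the $j$-th pair of faces. Then for every $T$,

$$R_T\ \ge\ \frac12\sum_{j=1}^d\log\frac{T+1}{T+\min\{1,\,4\pi^2/\Delta_j^2\}} .\tag{1.2}$$

If $\ell_j$ is the least Fisher length of a path joining these faces, possibly infinite, this gives

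$$R_T\ \ge\ \frac d{2T}-\frac1{T^2}\Big(\frac d4+\sum_{j=1}^d\frac{2\pi^2}{\ell_j^2}\Big)-o(T^{-2}).\tag{1.3}$$

Equality holds for a Gaussian mean in a box with sides $\ell_j$. So through second order, the Gaussian box is the easiest model to learn among all continuous models of the same widths.

Earlier bounds of this kind use more structure. The Hájek–Le Cam theorem [2] and the van Trees inequality [3] give sharp constants for regular models, and the $T^{-2}$ term is known for smooth ones [4, 5]. Watanabe's theory [6] allows a degenerate Fisher metric but requires analyticity. Takatsu and Kuchibhotla [7] remove differentiability from the van Trees inequality. To evaluate their bound, or the entropy bounds of Yang and Barron [8], one still needs quantitative control of how close neighboring distributions are.

The bounds of Rissanen [9], Haussler and Opper [10], and Barron and Hengartner [11] need little regularity, but they concern the loss summed over time. They lead to the constant in (1.1) only along an unspecified sequence of times. This limitation is real: they detect Hausdorff dimension, for which (1.1) is false (section 3). To our knowledge, (1.1)–(1.3) are new.

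Several ingredients of the proof are borrowed. We use the Knothe–Rosenblatt map [12] as in Talagrand's transport inequality [13] and Rioul's proof of the entropy power inequality [14]. We also use Hoeffding's variance inequality [15], which underlies the monotonicity of entropy in the central limit theorem [16]. Fixed point theorems have been used to build priors with correct frequentist coverage [17, 18]. The tangent function below is suggested by the $\cos^2$ prior of Levit and Bickel [19, 20]. The new step is to show that topology alone supplies a prior for which these tools give the sharp answer.

Section 2 proves the three bounds and treats hidden variables. Section 3 shows that they are optimal, using Gaussian data. Section 4 gives two applications, and section 5 lists open questions. Appendix A relates the correction in (1.3) to scalar curvature.

## 2 Bayes' Rule on a Topological Space

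In this section we derive the bounds. We work throughout with exact Bayesian updating.

### 2.1 Learning Curves and Faces

Let $\mathcal M$ be a nonempty set of probability measures on a standard Borel space $\mathcal X$. The total variation topology is also induced by the Hellinger metric
$$\varrho(P,Q)=2\|\sqrt p-\sqrt q\|_{2}.$$
The factor $2$ makes the $\varrho$-length of a path equal to its Fisher length in a regular model.

The data $X^T=(X_1,\dots,X_T)$ are independent draws from some $P\in\mathcal M$. A learner is a Markov kernel $\hat P$ from $\mathcal X^T$ to $\mathcal X$. Its risk at $P$ is $\mathbb E_P D(P\|\hat P(X^T))$, where $D$ is the KL divergence, and
$$R_T(\mathcal M)=\inf_{\hat P}\sup_{P\in\mathcal M}\mathbb E_P\,D\big(P\,\|\,\hat P(X^T)\big).$$
This is nonincreasing in $T$. By convexity, randomized learners do no better.

If $P$ is drawn from a prior $\Pi$, with posteriors $\Pi_T$, the best average risk is the mutual information
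$$G_T(\Pi)=I(P;X_{T+1}\mid X^T)=\mathbb E\,D(\Pi_{T+1}\|\Pi_T).$$
Thus $G_T$ is both the learning curve and the size of one step of the flow. We put $G_T^*=\sup_\Pi G_T(\Pi)$, so that $G_T^*\le R_T$. By convexity, $G_T$ is also at most the expectation of $\overline D$, the posterior average of the divergence from the truth considered in [1].

We next need a notion of opposite faces. Let $K$ be a compact metric space, and let $(A_j,B_j)$, $1\le j\le d$, be pairs of disjoint closed subsets. Call this family **essential** if every continuous $g:K\to\mathbb R^d$ with $g_j<0$ on $A_j$ and $g_j>0$ on $B_j$ for all $j$ has a zero. We use three standard facts.

- The opposite faces of a cube are essential (the Poincaré–Miranda theorem).
- A subfamily of an essential family is essential. So is a continuous image, provided each pair remains disjoint.
- If $\dim K\ge d$, then $K$ has an essential family of $d$ pairs (the Eilenberg–Otto theorem on partitions [21]).

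For $A,B\subset\mathcal M$, define the **resolution** of $m$ samples by
$$\Delta_m(A,B)=\sup_S\Big\{\inf_{P\in B}\mathbb E_PS-\sup_{P\in A}\mathbb E_PS\Big\}.$$
The supremum is over bounded statistics $S(X^m)$ with $\operatorname{Var}_PS\le1$ for all $P\in\mathcal M$. Normalized sums show that $\Delta_m\ge\sqrt m\,\Delta_1$.

### 2.2 Gaussian Coordinates for a Posterior

A general posterior is far from Gaussian, and $\mathcal M$ has no coordinates. We will therefore attach to the unknown distribution an auxiliary label $U\in(0,1)^d$, and make the posterior of the label exactly Gaussian by a change of variables.

Divide $(0,1)^d$ into $N^d$ equal cubical cells, and let $k(u)$ be the cell containing $u$. A step function is a nonnegative function that is constant on cells. For a step function $r$, let $r_j(u_1,\dots,u_j)$ be its integral over the last $d-j$ variables. Define
$$F_j^r(u)=\frac{\int_0^{u_j}r_j(u_1,\dots,u_{j-1},t)\,dt}{r_{j-1}(u_1,\dots,u_{j-1})},\qquad w_j^r=\Phi^{-1}(F_j^r),$$
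where $\Phi$ is the standard normal distribution function, with density $\varphi$. If $U$ has density proportional to $r$, then $w^r(U)$ is a standard Gaussian vector [12].

The following form of Talagrand's computation [13] compares two such coordinate systems.

**Lemma 1.** *Let $r\ll\tilde r$ be step probability densities. Let $U\sim r$, $W=w^r(U)$ and $\tilde W=w^{\tilde r}(U)$. For all $c_1,\dots,c_d>0$,*
$$D(r\|\tilde r)\ge\sum_{j=1}^d\Big\{\tfrac12\big(\mathbb E\tilde W_j^2-1\big)+1+\log c_j-c_j\,\mathbb E[W_j\tilde W_j]\Big\}.\tag{2.1}$$

*Proof.* The moments are finite because $r/\tilde r$ is bounded. By the chain rule for $D$, it suffices to treat $d=1$.

On the interval $J=\{0<F^r<1\}$, the functions $w=w^r$ and $\tilde w=w^{\tilde r}$ are finite, continuous, nondecreasing and piecewise smooth. We have $r=\varphi(w)w'$ and $\tilde r=\varphi(\tilde w)\tilde w'$. Hence, almost everywhere on $\{r>0\}$,
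$$\log\frac r{\tilde r}=\frac{\tilde w^2-w^2}2-\log\frac{\tilde w'}{w'}\ \ge\ \frac{\tilde w^2-w^2}2+1+\log c-c\,\frac{\tilde w'}{w'} .$$
For $t\in J$ we have $\mathbb E[W1_{U>t}]=-\mathbb E[W1_{U<t}]=\varphi(w(t))$. Write $\tilde w$ as a constant plus the integral of $\tilde w'$ from a zero of $w$. Since $\mathbb EW=0$, Tonelli's theorem gives
$$\mathbb E[W\tilde W]=\int_J\varphi(w)\,\tilde w'\,dt\ \ge\ \mathbb E\Big[\frac{\tilde w'}{w'}(U)\Big].$$
Combining the two displays proves (2.1). ∎

### 2.3 A Prior from a Fixed Point

We now choose the joint law of the label and the unknown. The construction works for any continuous family of probability densities $\theta\mapsto p_\theta\in L^1(\lambda)$, where $\theta$ ranges over a compact metric space $K$ and $\lambda$ is a probability measure.

Let $\mu=(\mu_k)$ assign to each cell a probability measure on $K$. Draw
$$U\ \text{uniform},\qquad \theta\sim\mu_{k(U)},\qquad Y\sim p_\theta .$$
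The joint density of $(U,Y)$ is $r(u,y)=q_{k(u)}(y)$, where $q_k=\int p_\theta\,d\mu_k(\theta)$. Put
$$W=w^{r(\cdot,Y)}(U),\qquad \beta=\mathbb E[W\mid U,\theta].$$
For every $\mu$, the vector $W$ is standard Gaussian and independent of $Y$. We want $\beta$ to be small, so that the fluctuations of $W$ come from sampling noise.

**Proposition 2.** *Let $(A_j,B_j)_{j\le d}$ be essential in $K$. Let $S_j(Y)$ be bounded statistics with $\operatorname{Var}_\theta S_j\le1$ on $K$ and*
$$\min_{B_j}\mathbb E_\theta S_j-\max_{A_j}\mathbb E_\theta S_j\ge\Delta_j>0 .$$
*For every $\eta>0$ there exist $N$ and $\mu$ such that*
$$\mathbb E\beta_j^2\le\frac{4\pi^2}{\Delta_j^2}+\eta^2\qquad(1\le j\le d).$$

*Proof.* **Step 1: a continuous substitute for $W$.** Let $\phi$ be $\Phi^{-1}$ truncated at a level so high that $\|\phi-\Phi^{-1}\|_{L^2(0,1)}\le\eta/2$. This function is bounded and Lipschitz on $[0,1]$.

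For $H>1$, let $\bar r=\min\{H,\max\{1/H,r\}\}$. By Jensen's inequality,
$$\|r-\bar r\|_{L^1(du\,d\lambda)}\le\kappa_H:=\frac1H+\sup_\theta\int(p_\theta-H)_+\,d\lambda .$$
Compact subsets of $L^1$ are uniformly integrable, so $\kappa_H\to0$. With $u^k$ the center of cell $k$, define
$$V_{j,k}(y)=\phi\big(F_j^{\bar r(\cdot,y)}(u^k)\big).$$

Nonnegative functions $f,\bar f$ with positive integrals satisfy
$$\Big\|\frac f{\int f}-\frac{\bar f}{\int\bar f}\Big\|_1\le\frac{2\|f-\bar f\|_1}{\int f}.$$
Apply this to $r_j$ and $\bar r_j$ as functions of $u_j$, and integrate against $r_{j-1}$. The result is
$$\mathbb E\big|F_j^{r(\cdot,Y)}(U)-F_j^{\bar r(\cdot,Y)}(U)\big|\le2\kappa_H .$$
Within a cell, $F_j^{\bar r}$ depends only on $u_j$, with slope at most $H^2$. Since distribution functions lie in $[0,1]$, we obtain
$$\|W_j-V_{j,k(U)}(Y)\|_2\le\frac\eta2+\operatorname{Lip}(\phi)\sqrt{2\kappa_H+H^2/N}\ \le\ \eta\tag{2.2}$$
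by choosing first $H$ and then $N$. These choices do not depend on $\mu$.

Give the measures $\mu_k$ the weak topology. By a partition of unity, $\theta\mapsto p_\theta$ is a uniform limit of finite sums $\sum_i h_i(\theta)p_{\theta_i}$ with $h_i$ continuous. Hence $\mu_k\mapsto q_k$ is continuous into $L^1(\lambda)$. Moreover, $V_{j,k}(y)$ is a bounded Lipschitz function of the finitely many numbers $q_l(y)$. It follows that
$$b_{j,k}(\mu,\theta)=\int V_{j,k}\,p_\theta\,d\lambda$$
is jointly continuous in $(\mu,\theta)$.

**Step 2: the fixed point.** Put $\sigma_j=\pi/\Delta_j$. Let $\hat\alpha_j$ be $\sigma_jS_j$ plus a constant, chosen so that $\alpha_j(\theta)=\mathbb E_\theta\hat\alpha_j$ is at most $-\pi/2$ on $A_j$ and at least $\pi/2$ on $B_j$. Then $\operatorname{Var}_\theta\hat\alpha_j\le\sigma_j^2$. The continuous function
$$g_{j,k}(\mu,\theta)=\alpha_j(\theta)-\arctan\frac{b_{j,k}(\mu,\theta)}{2\sigma_j}$$
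is negative on $A_j$ and positive on $B_j$. Since the family is essential, the compact set
$$\mathcal Z_k(\mu)=\{\theta:\ g_{j,k}(\mu,\theta)=0\ \text{for all }j\}$$
is nonempty.

Let $\Gamma(\mu)$ consist of all $\nu=(\nu_k)$ with $\nu_k$ supported on $\mathcal Z_k(\mu)$ for each $k$. This set is nonempty and convex. The graph of $\Gamma$ is closed, being the zero set of the continuous function $\sum_{j,k}\int|g_{j,k}(\mu,\theta)|\,d\nu_k(\theta)$.

The Kakutani–Fan–Glicksberg theorem [22] says that such a correspondence on a compact convex subset of a locally convex Hausdorff space has a fixed point. Take $\mu\in\Gamma(\mu)$.

**Step 3: the estimate.** Fix $j$ and drop it from the notation. Write $\alpha=\alpha(\theta)$ and
$$b=b_{k(U)}(\mu,\theta)=\mathbb E[V_{k(U)}(Y)\mid U,\theta].$$
By (2.2), $\|b-\beta\|_2\le\eta$. By the fixed point property, the plane vector $(2\sigma,b)$ has polar angle $\alpha$ almost surely.

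Consider the random quadratic form
$$Q(x,z)=\sigma\,(x\cos\hat\alpha+z\sin\hat\alpha)^2+\sigma^{-1}(z\cos\hat\alpha-x\sin\hat\alpha)^2 .$$
It is positive definite with determinant one. Completing the square gives $Q(x,z)=a(z-cx)^2+x^2/a$, where $a>0$, $1/a$ and $c$ are bounded functions of $Y$. Since $W$ is standard normal and independent of $Y$,
$$4\sigma\,\mathbb E[Wb]=\mathbb E\big[4\sigma W(b-2\sigma c)\big]\le\mathbb E\Big[a(b-2\sigma c)^2+\frac{4\sigma^2W^2}a\Big]=\mathbb E\,Q(2\sigma,b).$$
On the other hand,
$$Q(2\sigma,b)=(4\sigma^2+b^2)\big(\sigma\cos^2(\hat\alpha-\alpha)+\sigma^{-1}\sin^2(\hat\alpha-\alpha)\big).$$
Given $(U,\theta)$, the last factor has mean at most $\sigma+\sigma^{-1}\operatorname{Var}_\theta\hat\alpha\le2\sigma$. Therefore $2\mathbb E[Wb]-\mathbb Eb^2\le4\sigma^2$. Finally, $\mathbb E[Wb]=\mathbb E[\beta b]$, so
$$\mathbb E\beta^2=2\mathbb E[\beta b]-\mathbb Eb^2+\mathbb E(\beta-b)^2\le4\sigma^2+\eta^2.\qquad∎$$

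### 2.4 The Cramér–Rao Bound at Finite T

With this prior, the Gaussian coordinates must move when new data arrive. Lemma 1 converts that motion into information.

**Theorem 3.** *Let $\mathcal M$ be compact, with an essential family $(A_j,B_j)_{j\le d}$. Fix $m\ge1$ and put $s_j=\min\{1,\,4\pi^2/\Delta_m(A_j,B_j)^2\}$. For every $\varepsilon>0$ there is a prior $\Pi$ such that, for all $0\le n<m$,*
$$\sum_{t=n}^{m-1}G_t(\Pi)\ \ge\ \frac12\sum_{j=1}^d\log\frac m{n+(m-n)(s_j+\varepsilon)} .$$
*In particular, with $m=T+1$,*
$$R_T\ \ge\ G_T^*\ \ge\ \frac12\sum_{j=1}^d\log\frac{T+1}{T+s_j}\ \ge\ \frac1{2(T+1)}\sum_{j=1}^d(1-s_j).\tag{2.3}$$

*Proof.* Pairs with $s_j=1$ make no positive contribution, and we discard them. A countable mixture over a dense subset of $\mathcal M$ dominates every member, and $P\mapsto P^{\otimes m}$ is continuous in total variation. So Proposition 2 applies with $K=\mathcal M$, $\theta=P$ and $Y=X^m$. Taking statistics that nearly attain $\Delta_m$, we get $\mathbb E\beta_j^2\le s_j+\varepsilon$. Let $\Pi$ be the resulting law of $P$.

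Let $W$ and $\tilde W$ be the Gaussian coordinates of $U$ under its posteriors given $X^m$ and $X^n$. Each is a standard Gaussian vector. Given $(U,P)$, the variable $W_j$ is a symmetric function of $m$ independent, identically distributed samples. For any square integrable symmetric function $h$ of such samples, Hoeffding's inequality [15] states that
$$\operatorname{Var}\mathbb E[h\mid X^n]\le\frac nm\operatorname{Var}h .$$
Since $\tilde W_j$ is a function of $(U,X^n)$, the Cauchy–Schwarz inequality gives
$$\big(\mathbb E[W_j\tilde W_j]\big)^2\le\mathbb E\big[\mathbb E[W_j\mid U,P,X^n]^2\big]\le\mathbb E\beta_j^2+\frac nm\big(1-\mathbb E\beta_j^2\big)\le\rho_j^2,$$
where $\rho_j>0$ is defined by $m\rho_j^2=n+(m-n)(s_j+\varepsilon)$.

The later posterior is almost surely absolutely continuous with respect to the earlier one. Apply Lemma 1 to this pair with $c_j=1/\rho_j$, and average over the data. Because $\mathbb E\tilde W_j^2=1$, we find
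$$I(U;X_{n+1},\dots,X_m\mid X^n)\ge-\sum_j\log\rho_j .$$
The label is independent of the data given $P$. So the left side is at most
$$I(P;X_{n+1},\dots,X_m\mid X^n)=\sum_{t=n}^{m-1}G_t(\Pi).$$
For (2.3), take $n=T$, let $\varepsilon\to0$, and use $-\log(1-x)\ge x$. ∎

One special case is easy to check in practice. Let $P_\theta$ be any continuous family on a $d$-cube. Suppose that for each $j$, some observable $S_j(X_1)\in[-1,1]$ has mean at least $\kappa>0$ on the $j$-th upper face and at most $-\kappa$ on the opposite face. Then $\Delta_m\ge2\kappa\sqrt m$, and
$$R_T\ \ge\ \frac d{2(T+1)}\Big(1-\frac{\pi^2}{\kappa^2(T+1)}\Big).\tag{2.4}$$
The relative correction does not depend on $d$, so the bound is useful even when parameters far outnumber samples.

### 2.5 Late T and the First Correction

For disjoint closed $A,B\subset\mathcal M$, let $\ell(A,B)$ be the infimum of the $\varrho$-lengths of paths in $\mathcal M$ from $A$ to $B$. It is positive when $\mathcal M$ is compact, and infinite when no rectifiable path joins the sets. At late times this length controls the resolution.

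**Lemma 4.** *If $\mathcal M$ is compact, then $\liminf_m\Delta_m(A,B)/\sqrt m\ge\ell(A,B)$.*

*Proof.* Fix $0<L<\ell(A,B)$. For some $\delta>0$, every chain in $\mathcal M$ from $A$ to $B$ with steps at most $\delta$ has length greater than $L$. Indeed, suppose there were arbitrarily fine chains of length at most $L$. Embed $\mathcal M$ in $L^2$ by $P\mapsto2\sqrt p$ and join successive points by segments. These polygons lie in the closed convex hull of $\mathcal M$, which is compact. By the Arzelà–Ascoli theorem, a subsequence converges to a path in $\mathcal M$ from $A$ to $B$ of length at most $L$, a contradiction.

Let $\psi(P)$ be the infimum of the lengths of such $\delta$-chains from $A$ to $P$, capped at $L$. Then $\psi=0$ on $A$ and $\psi=L$ on $B$. With $C=L/\delta^2$,
$$|\psi(P)-\psi(Q)|\le\varrho(P,Q)+C\varrho(P,Q)^2 .\tag{2.5}$$

Fix $0<\varepsilon<1$. There are a finite partition $(E_i)$ of $\mathcal X$ and a number $\gamma>0$ such that the vectors $z(P)=\big(2\sqrt{P(E_i)+\gamma}\big)_i$ satisfy
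$$\varrho(P,Q)-\varepsilon\le|z(P)-z(Q)|\le\varrho(P,Q)\qquad(P,Q\in\mathcal M).$$
To see this, first take $\gamma=0$ and refine along partitions that generate the Borel sets. The middle quantity increases to $\varrho$ by martingale convergence, uniformly by Dini's theorem. Then take $\gamma$ small.

Put $\omega(t)=t+(C+1)t^2$, and define the locally Lipschitz function
$$h_0(y)=\min_{Q\in\mathcal M}\big\{\psi(Q)+\omega(|y-z(Q)|)\big\}.$$
Suppose $|y-z(P)|\le\varepsilon$. Let $Q$ attain the minimum, and put $t=|y-z(Q)|$. Then $t\le4$ and $\varrho(P,Q)\le t+2\varepsilon$. By (2.5),
$$\psi(P)+\omega(\varepsilon)\ge h_0(y)\ge\psi(P)+t^2-O(\varepsilon),$$
with constants depending only on $C$. Thus $h_0(y)=\psi(P)+O(\varepsilon)$ and $t=O(\sqrt\varepsilon)$. If $h_0$ is differentiable at $y$, then $|\nabla h_0(y)|\le\omega'(t)=1+O(\sqrt\varepsilon)$. Mollifying at radius $\varepsilon$ gives a smooth $h$ such that, for all $P\in\mathcal M$,
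$$h(z(P))=\psi(P)+O(\varepsilon),\qquad|\nabla h(z(P))|\le1+O(\sqrt\varepsilon).$$

Let $P_m$ be the empirical distribution and take $S=h(z(P_m))$. This is a smooth function of the frequencies on the closed simplex. Taylor's theorem gives
$$S=h(z(P))+\int\xi_P\,d(P_m-P)+e_m,\qquad\xi_P=\sum_i\frac{\partial_ih(z(P))}{\sqrt{P(E_i)+\gamma}}\,1_{E_i}.$$
For fixed $\varepsilon$, the remainder satisfies $\|e_m\|_2=O(1/m)$ uniformly in $P$. Also $\mathbb E_P\xi_P^2\le|\nabla h(z(P))|^2$. Rescaling $S$ to have variance at most one yields
$$\liminf_m\frac{\Delta_m(A,B)}{\sqrt m}\ge\frac{L-O(\varepsilon)}{1+O(\sqrt\varepsilon)} .$$
Let $\varepsilon\to0$ and then $L\to\ell(A,B)$. ∎

By Lemma 4, the numbers $s_j$ in (2.3) satisfy $s_j\le4\pi^2/(\ell_j^2T)+o(1/T)$, where $\ell_j=\ell(A_j,B_j)$. Expanding the logarithm gives the following result.

**Theorem 5.** *Let $\mathcal M$ be compact, with an essential family of $d$ pairs at path distances $\ell_j\in(0,\infty]$. Then*
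$$R_T\ \ge\ G_T^*\ \ge\ \frac d{2T}-\frac1{T^2}\Big(\frac d4+\sum_{j=1}^d\frac{2\pi^2}{\ell_j^2}\Big)-o(T^{-2}).$$

### 2.6 Arbitrary Models and Hidden Variables

It remains to remove compactness. The point is that a closed model which can be learned at all is locally compact.

**Theorem 6.** *Every nonempty set $\mathcal M$ of probability measures on $\mathcal X$ satisfies $\liminf_T2TR_T(\mathcal M)\ge\dim\mathcal M$.*

*Proof.* For compact $\mathcal M$, apply Theorem 5 and the Eilenberg–Otto theorem to each integer $d\le\dim\mathcal M$.

In general, the risk of a fixed learner is lower semicontinuous in $P$. This follows from lower semicontinuity of $D$, by truncating the loss and applying Fatou's lemma. Passing to the closure of $\mathcal M$ therefore leaves $R_T$ unchanged, and it does not decrease the dimension [21]. So we may assume that $\mathcal M$ is complete. We may also assume $R_T\to0$, since otherwise the left side is infinite.

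Choose $T\ge1$ and a learner $\hat P$ with risk at most $1$ on $\mathcal M$. Fix $P_0\in\mathcal M$, and let $\mathcal B$ be the closed ball in $\mathcal M$ of total variation radius $1/(4T)$ about $P_0$. For $P\in\mathcal B$, the event
$$E=\{D(P\|\hat P(X^T))\le4\}$$
has probability at least $3/4$ under $P^{\otimes T}$, and hence at least $1/2$ under $P_0^{\otimes T}$. The fixed distribution $Q=\mathbb E_{P_0}\hat P$ thus satisfies $Q\ge\frac12\mathbb E_{P_0}[\hat P\mid E]$. By convexity, $D(P\|Q)\le4+\log2$. Hence $R_0(\mathcal B)<\infty$, and
$$\sum_{t<n}R_t(\mathcal B)=o(n).\tag{2.6}$$

If $\mathcal B$ were not compact, it would contain $P_1,P_2,\dots$ with $\int\sqrt{p_ip_l}\le a$ for all $i\ne l$ and some $0<a<1$. Take the uniform prior on the first $J$ of these. The conditional entropy of the index $i$ given $X^n$ is at most the cross-entropy of the guess proportional to $\sqrt{p_i^{\otimes n}(X^n)}$. By Jensen's inequality, that cross-entropy is at most $\log(1+Ja^n)$. Thus, as in [10],
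$$\sum_{t<n}R_t(\mathcal B)\ge I(P;X^n)\ge-\log(J^{-1}+a^n).$$
Letting $J\to\infty$ contradicts (2.6).

Every point of $\mathcal M$ therefore has a compact neighborhood $\mathcal B$. The dimension of a metric space is the supremum of the dimensions of any such system of neighborhoods, by the locally finite sum theorem [21]. Since $R_T(\mathcal M)\ge R_T(\mathcal B)$, the compact case finishes the proof. ∎

We can now address hidden variables. Whether they are held fixed or redrawn independently for each observation, the source is some distribution $P$. A procedure that ignores them is still a learner, so the following applies.

**Corollary 7.** *Let a sequence of learners have risks $\mathcal R_T(P)$, and let $d\ge1$ be an integer. The set of all $P$ with $\limsup_T2T\mathcal R_T(P)<d$ has dimension at most $d-1$.*

*Proof.* This set is the union over $i\ge1$ of the closed sets
$$\{P:\ 2T\mathcal R_T(P)\le d-1/i\ \text{ for all }T\ge i\}.$$
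Each has dimension at most $d-1$ by Theorem 6. Apply the countable closed sum theorem [21]. ∎

In particular, the excess loss cannot decay as $T^{-1-\nu}$ with $\nu>0$, or exponentially, at every point of a nonconstant continuous curve of sources. This restricts the faster decay laws proposed in [1]. They remain possible for a parameter variance, at exceptional sources, or as fits over a finite range of $T$.

## 3 Sharpness for Gaussian Data

We now take $X_i\sim N(\theta,\mathbb I)$, with $\theta$ in a compact subset $\Theta$ of Euclidean space. The model is homeomorphic to $\Theta$, and its path lengths are Euclidean. We view the data as the unit increments of $Y_t=\theta t+Z_t$, where $Z_t$ is Brownian motion.

### 3.1 The Box

Let $\Theta=\prod_{j\le d}[0,\ell_j]$, and let $\hat\theta_t(Y_t)$ be bounded estimators. Given $Y_T$, predict the next increment by its law under the diffusion with drift $\hat\theta_t$ on $[T,T+1]$. By Girsanov's theorem and data processing, the risk is at most
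$$\frac12\int_T^{T+1}\mathbb E_\theta|\hat\theta_t-\theta|^2\,dt .$$

Levit and Bickel [19, 20] proved that the minimax squared error for a unit-variance Gaussian mean in $[-a,a]$ is $1-\pi^2/a^2+o(a^{-2})$. Use the minimax estimator in each coordinate, with $a=\ell_j\sqrt t/2$. This gives
$$R_T\le\frac12\int_T^{T+1}\sum_j\Big(\frac1t-\frac{4\pi^2}{\ell_j^2t^2}\Big)dt+o(T^{-2}),$$
which matches Theorem 5. Both coefficients there are therefore optimal, for every $d$ and all finite widths.

### 3.2 Fractal Parameter Sets

Let $\overline C(t)$ be the posterior covariance of $\theta$ given $Y_t$. For every prior, the information–estimation identity [23] gives
$$G_T=\frac12\int_T^{T+1}\mathbb E\operatorname{tr}\overline C(t)\,dt,$$
and the integrand is nonincreasing. Theorem 5 therefore implies
$$\sup_\Pi\ \mathbb E\operatorname{tr}\overline C(T)\ \ge\ \frac{\dim\Theta}T-O(T^{-2}).$$
This extends the covariance law of [1], as a lower bound, to every compact $\Theta$. It covers snowflake curves and surfaces, which have no tangent planes.

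Covering dimension cannot be replaced by Hausdorff dimension in Theorem 6. Let $\mathcal C\subset[0,1]$ consist of the numbers with a binary expansion that vanishes in positions $i^3+1,\dots,i^3+2i$ for every $i\ge1$. This compact set has empty interior, so $\dim\mathcal C=0$. Its free digits have density one, so its Hausdorff dimension is $1$. Hence $\Theta=[0,1]^d\times\mathcal C^k$ has covering dimension $d$ and Hausdorff dimension $d+k$.

At time $T=4^{i^3+i}$, every point of $\mathcal C$ lies within $2^{-i}T^{-1/2}$ of a lattice of spacing $2^iT^{-1/2}$. Rounding the sample mean to that lattice estimates each of the last $k$ coordinates with mean squared error $o(1/T)$. Use the sample mean for the other coordinates, and predict with $N(\hat\theta,\mathbb I)$. Then $2TR_T\le d+o(1)$ along this sequence. Thus $\liminf2TR_T=d$ for every $k$.

## 4 Ising Chains and Neural Networks

The finite-time bound can be evaluated without computing a Fisher metric. We illustrate this on the other two classes of models studied in [1].

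Consider a periodic chain of $d\ge3$ spins $x_j=\pm1$, with weight $\exp\sum_jJ_jx_jx_{j+1}$ and unknown couplings $J_j\in[-J_0,J_0]$. Put $t_j=\tanh J_j$ and $t=\tanh J_0$. The high-temperature expansion terminates and gives
$$\langle x_jx_{j+1}\rangle=\frac{t_j+\prod_{i\ne j}t_i}{1+\prod_it_i}.$$
On the face $J_j=J_0$, this is at least $\kappa=(t-t^{d-1})/(1-t^d)>0$. On the opposite face it is at most $-\kappa$. So (2.4) holds at every $T$.

The same bound holds if each configuration comes with an arbitrary extra measurement, provided the joint law is continuous in the couplings. That measurement may carry infinite Fisher information.

Next consider a network with continuous activations and a softmax output, with any fixed input distribution. By dominated convergence, the joint law of input and label is continuous in the weights. The KL loss of a predictor of the label is its excess cross-entropy. Suppose that on some $d$-cube of weights, no conditional law is realized on two opposite faces. Then Theorems 3 and 5 bound the worst-case excess cross-entropy of every training algorithm on data generated by these networks. The activations need not be differentiable, and the weights need not be identifiable inside the cube.

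## 5 Conclusions and Discussion

We have shown that the coefficient $d/2$ in the Cramér–Rao learning law is a lower bound for every model, with $d$ its covering dimension. Geometry enters the bound at the next order, through distances between faces, and Gaussian boxes attain both orders.

The results are worst-case lower bounds for independent, identically distributed data. A given model can be much harder than its dimension suggests. Exceptional sources can be easier, as they are in singular learning theory [6].

Two questions remain open. The prior in Theorem 3 depends on the horizon $m$, and we do not know whether every compact model has one prior with $\liminf2TG_T(\Pi)\ge\dim\mathcal M$. We also do not know whether equality in Theorem 5 forces the model to look Gaussian in some precise sense. Such a statement would parallel the fact that saturating a unitarity bound forces a free field.

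## Appendix A: Interpreting the Correction Term

The expression $4\pi^2\sum_j\ell_j^{-2}$ also appears in Gromov's cube inequality for scalar curvature [24]. That inequality has been proved with Dirac operators [25] and with minimal hypersurface methods [26]. Proposition 2 explains the coincidence. We claim no novelty for the inequality, and the main text does not use this appendix.

**Proposition 8.** *Let $(M,g)$ be a closed connected Riemannian $d$-manifold. Suppose a compact $K\subset M$ has an essential family of $d$ pairs with $\operatorname{dist}_g(A_j,B_j)=a_j$. Then*
$$\Lambda:=\inf_q\int_M\big(|\nabla\log q|^2+\mathrm{Sc}\big)\,q\ \le\ 4\pi^2\sum_{j=1}^da_j^{-2},$$
*where $q$ ranges over smooth positive probability densities.*

*Proof.* Run the Ricci flow from $g$ for a short time $\tau$. Let $p_\theta$ be the conjugate heat kernel based at $(\theta,\tau)$, evaluated at time $0$. It is a smooth positive probability density on $(M,g)$. The Poincaré inequality of Hein and Naber [27] and Perelman's bound [28, Proposition 1.2] state that
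$$\operatorname{Var}_\theta h\le2\tau\,\mathbb E_\theta|\nabla h|^2,\qquad\mathbb E_\theta\big[|\nabla\log p_\theta|^2+\mathrm{Sc}\big]\le\frac d{2\tau}.\tag{A.1}$$
For continuous $h$, we have $\mathbb E_\theta h\to h(\theta)$ uniformly as $\tau\to0$. So Proposition 2 applies to $S_j=\operatorname{dist}_g(\cdot,A_j)/\sqrt{2\tau}$, with $\Delta_j=(a_j-o(1))/\sqrt{2\tau}$.

Let $q$ be the resulting density of $Y$, and let $r_y(u)=q_{k(u)}(y)/q(y)$ be the posterior of the label. Lemma 1 with all $c_j=1$ gives
$$\frac12\int|w^{r_y}-w^{r_{y'}}|^2\,r_y\,du\le D(r_y\|r_{y'}).$$
Divide by the squared distance from $y$ to $y'$, and let $y'\to y$ along each direction of an orthonormal frame. Fatou's lemma gives
$$\mathbb E|\nabla_yW|^2\le\mathbb E|\nabla_y\log r_Y(U)|^2=\mathbb E|\nabla\log q_{k(U)}|^2-\mathbb E|\nabla\log q|^2 .$$
By convexity of Fisher information, the first term on the right is at most $\mathbb E|\nabla\log p_\theta|^2$. By the Poincaré inequality applied given $(U,\theta)$, the left side is at least $\sum_j(1-\mathbb E\beta_j^2)/(2\tau)$. The second inequality in (A.1) now yields
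$$\Lambda\le\mathbb E\big[|\nabla\log q|^2+\mathrm{Sc}\big]\le\frac1{2\tau}\sum_j\mathbb E\beta_j^2\le\frac1{2\tau}\sum_j\Big(\frac{4\pi^2}{\Delta_j^2}+\eta^2\Big).$$
Let $\eta\to0$ and then $\tau\to0$. ∎
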